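\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{booktabs}
\usepackage[colorlinks,allcolors=black]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\pfr}{\pi_0^{\mathrm{fr}}}
\newcommand{\Au}{A^{u}}
\newcommand{\form}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{inputt}[theorem]{Input}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

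\title[Leading terms and $\pi_0$ of the motivic sphere]
{Leading terms, curvilinear points,\\ and $\pi_0$ of the motivic sphere spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ormsby showed that, over an infinite perfect field $k$ of characteristic
$\ne2$, the Pontryagin--Thom map from the unit-decorated Burnside ring to
$\pi_0(\sph_k)(k)$ is onto and has the same kernel as the Dress map. This
recovers Morel's isomorphism $\pi_0(\sph_k)(k)\cong\GW(k)$. We give a
shorter proof, which needs no transversality theorem and no classification
of rational functions. A framed point is placed on a curve that is smooth
at infinity, and the Chinese remainder theorem then trades it for
curvilinear points. Division with remainder reduces these to rational
points, and Witt's relations come from one quadratic and two cubic
polynomials. Apart from the framed recognition theorem, every step holds
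over an arbitrary field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

\subsection{Segal's argument over a field}
Segal \cite{Segal} identified $\pi_0$ of the equivariant sphere with the
Burnside ring. Transversality shows that finite $G$-sets generate, and
fixed-point degrees detect the relations. Ormsby \cite{Ormsby} has carried
this argument over to the motivic sphere, where both halves take more work.
For generation he moves an arbitrary framed finite scheme into \'etale
position. For the relations he appeals to Cazanave's classification of
rational functions up to naive homotopy \cite{Cazanave}.

This note shows that both of those steps can be avoided. What replaces them
is an elementary principle: \emph{if the leading term of the $i$-th
equation is a scalar times a power of the $i$-th variable, then the sum of
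the classes of all the zeros depends only on the leading terms.} We use it
in two ways. Solving for the class of one zero in terms of simpler ones
gives generation, and comparing two polynomials with the same leading term
gives the relations.

\subsection{The source and the map}
We keep the terminology of \cite{Ormsby}.

\begin{definition}
The \emph{unit-decorated Burnside ring} $\Au(\Gamma_k)$ is the Grothendieck
ring, for direct product and tensor product, of finite \'etale $k$-algebras
equipped with a unit. The isomorphism classes of pairs $(L,u)$ with $L$ a
field form an additive basis. The \emph{Dress map}
$d\colon\Au(\Gamma_k)\to\GW(k)$ takes $(L,u)$ to the form
$\tr_{L/k}\form u\colon(a,b)\mapsto\tr_{L/k}(uab)$.
\end{definition}

Trace forms respect tensor products, so $d$ is a ring homomorphism. It is
onto because the forms $\form a=d(k,a)$ generate $\GW(k)$. The
\emph{Pontryagin--Thom map} $\PT$ assigns to $(L,u)$ the class of a framed
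point whose support is $\Spec L$ and whose framing determinant is $u$
(\S\ref{sec:framed}). That this class is independent of the framed point
chosen will come out of the proof.

\subsection{Results}
We reprove the main theorem of \cite{Ormsby}.

\begin{theorem}[{\cite[Thm.~1.2]{Ormsby}}]\label{thm:main}
If $k$ is infinite and perfect and $\operatorname{char}k\ne2$, then
\[
\PT\colon\Au(\Gamma_k)\longrightarrow\pi_0(\sph_k)(k)
\]
is a well-defined surjective ring homomorphism, and $\ker\PT=\ker d$. The
resulting ring isomorphism
$\pi_0(\sph_k)(k)\cong\Au(\Gamma_k)/\ker d\cong\GW(k)$ is the
Scheja--Storch degree $w$.
\end{theorem}

The framed recognition theorem identifies $\pi_0(\sph_k)(k)$ with a group
$\pfr(k)$ of framed correspondences modulo homotopy. The work lies in
computing that group, and for this we need no hypothesis on $k$.

\begin{theorem}\label{thm:framed}
For every field $k$, the degree $w\colon\pfr(k)\to\GW(k)$ is an
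isomorphism.
\end{theorem}

Four results are quoted, each stated below as an Input: framed recognition,
Scheja--Storch duality, Harder's theorem, and Witt's presentation of
$\GW(k)$. All four are also inputs to \cite{Ormsby}. Its fifth input,
Cazanave's classification, is not needed here. We use no result proved in
\cite{Ormsby} and no earlier computation of $\pi_0(\sph_k)(k)$ or
$\pfr(k)$.

\subsection{The two proofs side by side}
The table shows where the savings occur.

\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{p{0.2\textwidth}p{0.34\textwidth}p{0.36\textwidth}}
\toprule
task & in \cite{Ormsby} & here\\
\midrule
changing a framing & $SL_n=E_n$ over semilocal rings &
$SL_n=E_n$ over a field (Lemma~\ref{lem:frame})\\
the degree & Scheja--Storch, Harder & the same (\S\ref{sec:degree})\\
total class of the modified equations & deformation to a generic, \'etale
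fiber & read off from the leading terms (Lemma~\ref{lem:total})\\
their extra zeros & made \'etale by a generic perturbation and a dimension
count & made curvilinear by the Chinese remainder theorem
(\S\ref{sec:infinity})\\
non-rational points & Cazanave's theorem, B\'ezout forms, resultants &
division with remainder (Lemma~\ref{lem:line})\\
Witt's relations & Cazanave's theorem & three polynomials
(Prop.~\ref{prop:relations})\\
$\PT$ is well defined & comparison of embeddings & follows from the
injectivity of $w$\\
\bottomrule
\end{tabular}
\end{center}

The fourth row is the main one. A point need not be reduced for
one-variable methods to apply to it; it only has to lie on a smooth curve.
A curve has finitely many singular points as soon as it is smooth at
infinity, and this can be arranged by writing down the top-degree forms of
its equations.

\subsection{Relation to other work}
The isomorphism $\pi_0(\sph_k)(k)\cong\GW(k)$ is due to Morel \cite{Morel}.
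Neshitov \cite{Neshitov} gave the first proof by framed correspondences, in
characteristic zero, and Druzhinin and Kylling \cite{DK} treated perfect
fields of odd characteristic. These two papers compute all of Milnor--Witt
$K$-theory in nonnegative degrees, which we do not attempt. Like
\cite{Ormsby} and \cite{BEHKSY}, they move framed correspondences into
\'etale position by general position arguments.

Much of our technique is borrowed. The homotopies of \S\ref{sec:moves} are
variants of those in \cite[\S2]{Neshitov}, where the leading-term principle
appears in one variable; see also \cite[Prop.~B.1.4]{EHKSY}. Neshitov also
works on the curve cut out by all the equations but one
\cite[\S4]{Neshitov}, and he reduces to rational points on the line
\cite[\S5]{Neshitov}. Prescribing top-degree forms while preserving a
framing modulo the square of its ideal is Ormsby's ``re-topping''
\cite[Lemma~4.2]{Ormsby}; related constructions occur in \cite{DK} and
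\cite[\S6]{Druzhinin}. The induction in Lemma~\ref{lem:line} is the
classical one of Milnor and Tate \cite{Milnor}, which
\cite[Prop.~6.7]{Ormsby} applies to quadratic divisors.
Section~\ref{sec:degree} follows \cite[\S3]{Ormsby}, except that we reduce
to polynomial equations first.

What is new, as far as we know, is the replacement of \'etale position by
curvilinear position, obtained from smoothness at infinity
(\S\ref{sec:infinity}), and the resulting proof that is valid over all
fields. Ormsby's second theorem, which describes $\ker d$ by principal
quadratic divisors, is a separate statement about quadratic forms and is
not treated here.

\subsection{Conventions}
The field $k$ is arbitrary unless we say otherwise, and $\GW(k)$ is the
Grothendieck ring of nondegenerate symmetric bilinear forms. We abbreviate
$k[x_1,\dots,x_n]$ to $k[x]$. The \emph{top form} of a polynomial is its
homogeneous part of highest degree. Its \emph{leading term} is its largest
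term when monomials are ordered first by degree and then lexicographically,
with $x_1>\dots>x_n$.

\section{Framed correspondences and three homotopies}\label{sec:framed}

\subsection{Framed correspondences}
Let $B$ be $k$ or $k[t]$. A \emph{framed correspondence} $c=(Z,U,\varphi)$
of level $n$ over $B$ consists of a closed subscheme $Z\subset\A^n_B$ that
is finite over $B$, an \'etale map $U\to\A^n_B$ that is an isomorphism over
$Z$, and functions $\varphi=(\varphi_1,\dots,\varphi_n)$ generating the
ideal of $Z$ in $U$. Refining $U$ does not change $c$. The abelian group
$\pfr(k)$ is generated by the framed correspondences over $k$, subject to
three relations.
\begin{itemize}
\item \emph{Additivity.} If $Z=Z'\sqcup Z''$, then $c$ is the sum of its
restrictions to neighborhoods of $Z'$ and of $Z''$.
\item \emph{Stabilization.} We have
$c=(Z\times0,U\times\A^1,(\varphi,x_{n+1}))$.
\item \emph{Homotopy.} The fibers at $t=0$ and $t=1$ of a framed
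correspondence over $k[t]$ are equal.
\end{itemize}

\begin{inputt}[Framed recognition \cite{GP,EHKSY}]\label{inp:rec}
Let $k$ be infinite and perfect, of characteristic $\ne2$. The collapse
maps
\[
(\PP^1)^{\wedge n}\longrightarrow U/(U\smallsetminus Z)
\xrightarrow{\ \varphi\ }\A^n/(\A^n\smallsetminus0)
\]
define an isomorphism from $\pfr(k)$ to
$\pi_0(\sph_k)(k)=\Hom_{\mathcal{SH}(k)}(\sph_k,\sph_k)$. It takes
$(0,\A^1,x)$ to $1$, and external products
$(Z\times Z',U\times U',(\varphi,\varphi'))$ to products.
\end{inputt}

Let $I\subset B[x]$ be the ideal of $Z$. Since $U\to\A^n_B$ is \'etale, it
is also an isomorphism over $V(I^2)$. So there are polynomials $f_i\in I$,
unique modulo $I^2$, with $f_i\equiv\varphi_i\bmod I^2\OO_U$. We call
$f=(f_1,\dots,f_n)$ a \emph{polynomial model} of $c$. It satisfies
$I=(f)+I^2$.

Conversely, let $f\in k[x]^n$ and let $p$ be an isolated point of $V(f)$.
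Restricting $f$ to a small Zariski neighborhood of $p$ gives a \emph{local
class} $[f]_p\in\pfr(k)$. If $V(f)$ is finite, the class of $(V(f),\A^n,f)$
is the \emph{total class}
\[
[f]=\sum_{p\in V(f)}[f]_p .
\]
For $a\in k^\times$ put $e(a)=[ax]$, a class of level one.

If $Z$ is \'etale over $k$, the \emph{framing determinant} of $c$ is the
unit $\det(\partial\varphi_i/\partial x_j)|_Z$. It can be computed from a
polynomial model, because derivatives carry $I^2$ into $I$. Every pair
$(L,u)$ occurs: if $L=k(\theta)$ and $\theta$ has minimal polynomial $\pi$,
take $g\pi$ near $V(\pi)\subset\A^1$, where $g(\theta)=u/\pi'(\theta)$.

\subsection{Three homotopies}\label{sec:moves}
The first homotopy changes the framing, the second changes the embedding,
and the third changes the support itself. We will use no others.

\begin{lemma}[Frames]\label{lem:frame}
Let $(Z,U,\varphi)$ be a framed correspondence over $k$ supported at one
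point $p$, and let $G$ be an $n\times n$ matrix over $\OO(U)$ with
$\det G(p)=1$. Then $G\varphi$, restricted to $\{\det G\ne0\}$, has the
same class as $\varphi$.
\end{lemma}

\begin{proof}
We may take $U$ affine. Write $G(p)\in SL_n(\kappa(p))$ as a product of
elementary matrices, lift their off-diagonal entries to $\OO(U)$, and
multiply the lifts by $t$. The product is now a matrix $E_t$ of determinant
$1$, with $E_0=1$ and $E_1(p)=G(p)$. Put $G_t=E_t+t(G-E_1)$. Then $G_0=1$,
$G_1=G$, and $G_t$ agrees with $E_t$ along $p\times\A^1$. So the open set
$\{\det G_t\ne0\}\subset U\times\A^1$ contains $Z\times\A^1$, and on it
$G_t\varphi$ is a homotopy with support $Z\times\A^1$.
\end{proof}

We record three consequences.
\begin{enumerate}
\item[(F1)] \emph{Changing a framing modulo $I^2$ does not change its
class.} Indeed, near each point of $Z$ the new framing is $G\varphi$ with
$G\equiv1\bmod I$. Passing to polynomial models, we see that the local
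classes $[f]_p$ generate $\pfr(k)$.
\item[(F2)] \emph{In $[f]_p$, a factor of $f_i$ that is nonzero at $p$ may
be replaced by any polynomial with the same value at $p$. Also
$[a_1x_1,\dots,a_nx_n]=e(a_1\cdots a_n)$.} For both statements take $G$
diagonal; for the second, use stabilization as well.
\item[(F3)] \emph{If $f$ and $g$ generate the same ideal at an isolated
zero $p$, then $[f]_p=[ug_1,g_2,\dots,g_n]_p$ for a polynomial $u$ with
$u(p)\ne0$.} Write $f=Gg$ near $p$. An ideal of height $n$ needs at least
$n$ generators, so both generating sets are minimal and $G(p)$ is
invertible. Choose $u$ with $u(p)=\det G(p)$.
\end{enumerate}

\begin{lemma}[Shears]\label{lem:shear}
Let $q$ be a polynomial in the variables other than $x_i$. Transporting a
framed correspondence along the automorphism $x_i\mapsto x_i+q$ of $\A^n$
preserves its class. In particular, so does any translation.
\end{lemma}

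\begin{proof}
Transport the constant homotopy along the automorphism $x_i\mapsto x_i+tq$
of $\A^n_{k[t]}$.
\end{proof}

\begin{lemma}[Leading terms]\label{lem:leading}
Suppose that each $f_i$ has leading term $a_ix_i^{m_i}$, with
$a_i\in k^\times$ and $m_i\ge1$. Then $V(f)$ is finite and
$[f]=[a_1x_1^{m_1},\dots,a_nx_n^{m_n}]$.
\end{lemma}

\begin{proof}
Put $F_i=a_ix_i^{m_i}+t(f_i-a_ix_i^{m_i})$. In $k[t][x]/(F)$, a monomial
divisible by some $x_i^{m_i}$ is a $k[t]$-linear combination of smaller
monomials. The finitely many other monomials therefore span this ring over
$k[t]$, and $(V(F),\A^n_{k[t]},F)$ is a homotopy.
\end{proof}

\section{The degree}\label{sec:degree}

This section constructs $w$. An \emph{expansion} of $f\in B[x]^n$ is a
matrix $H$ over $B[X,Y]$, where $X$ and $Y$ are two copies of the
variables, such that
\[
f_i(X)-f_i(Y)=\sum_jH_{ij}\,(X_j-Y_j).
\]

\begin{inputt}[Scheja--Storch duality {\cite[\S3]{SS}}]\label{inp:ss}
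Let $B$ be noetherian, and suppose that
$A=B[x_1,\dots,x_n]/(f_1,\dots,f_n)$ is finite over $B$. Then $A$ is
projective over $B$, the image $\Delta\in A\otimes_BA$ of $\det H$ is the
same for all expansions $H$ of $f$, and
\begin{equation}\label{eq:duality}
\Hom_B(A,B)\longrightarrow A,\qquad
\lambda\longmapsto(\lambda\otimes1)\Delta,
\end{equation}
is an isomorphism of $A$-modules.
\end{inputt}

For the flatness of $A$ see \cite[Tag 00SW]{Stacks}; for an exposition of
the rest see \cite{KMTW}. A standard extra variable brings every framed
correspondence into this form.

\begin{lemma}\label{lem:bezoutian}
Let $c$ be a framed correspondence over $B$ with support $\Spec A$, and let
$H$ be an expansion of a polynomial model $f$ of $c$. Then $A$ is
projective over $B$, the image $\Delta\in A\otimes_BA$ of $\det H$ depends
only on $c$, and \eqref{eq:duality} is an isomorphism of $A$-modules.
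\end{lemma}

\begin{proof}
Since $I=(f)+I^2$, Nakayama's lemma gives $\nu\in I$ with
$(1-\nu)I\subset(f)$. The $n+1$ polynomials
\[
f_1,\ \dots,\ f_n,\ (1-\nu)(1+y)-1
\]
generate the ideal $(I,y)$ of $B[x,y]$: they lie in it, and modulo them
$1-\nu$ is a unit, so that $I=0$ and then $y=0$. They have a block
triangular expansion with diagonal blocks $H$ and $1-\nu(X)$, and the
second block maps to $1$ in $A\otimes_BA$. Input~\ref{inp:ss} now gives
everything except independence of $f$. For that, the identity
\[
(ab)(X)-(ab)(Y)=a(X)\big(b(X)-b(Y)\big)+b(Y)\big(a(X)-a(Y)\big),
\]
applied with $a,b\in I$, shows that any other model has an expansion with
the same image as $H$ in $A\otimes_BA$.
\end{proof}

The last identity, applied with $a,b\in I\OO(U)$, also turns $H$ into an
expansion of $\varphi$ itself with the same image. So $\Delta$ is the
B\'ezoutian used in \cite[\S3]{Ormsby}.

Let $\eta\colon A\to B$ be the unique functional with
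$(\eta\otimes1)\Delta=1$. By the lemma it is a basis of the $A$-module
$\Hom_B(A,B)$, so the symmetric form $(a,b)\mapsto\eta(ab)$ is
nondegenerate. For $B=k$, its class is the \emph{Scheja--Storch degree}
$w(c)\in\GW(k)$.

\begin{inputt}[Harder]\label{inp:harder}
If $Q(t)$ is an invertible symmetric matrix over $k[t]$, then $Q(0)$ and
$Q(1)$ have the same class in $\GW(k)$.
\end{inputt}

In characteristic $\ne2$ the form is even extended from $k$
\cite[Ch.~VII, Thm.~3.13]{Lam}. An elementary proof of the statement above
in all characteristics, due to Ojanguren, is reproduced in
\cite[Prop.~3.9(1)]{Cazanave}; it does not involve rational functions.

\begin{proposition}\label{prop:w}
The degree defines a group homomorphism $w\colon\pfr(k)\to\GW(k)$. If $c$
has \'etale support $\Spec L$ and framing determinant $u$, then
$w(c)=\tr_{L/k}\form u$.
\end{proposition}

\begin{proof}
Stabilization adds a diagonal entry $1$ to $H$, and so preserves $\Delta$.
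The $A$-linearity of \eqref{eq:duality} says that
$(a\otimes1)\Delta=(1\otimes a)\Delta$ for all $a\in A$. If
$A=A'\times A''$, taking $a=(1,0)$ shows that $\Delta$ has no component in
$A'\otimes A''$ or $A''\otimes A'$. Its other two components are the
B\'ezoutians of the two pieces, since $f$ is a model for each. This gives
additivity. Over $k[t]$ the module $A$ is free, and $f$, $\Delta$ and
$\eta$ specialize to the corresponding data of the fibers. So
Input~\ref{inp:harder} gives homotopy invariance.

Now let $Z$ be \'etale, and regard $\Delta$ as a function on
$Z(\bar k)\times Z(\bar k)$. It vanishes off the diagonal, by the
$A$-linearity just used. Its value at $(z,z)$ is $u(z)$, because $H(x,x)$
is the Jacobian matrix of $f$. Hence
$\eta(a)=\sum_za(z)/u(z)=\tr_{L/k}(a/u)$, and
$w(c)=\tr_{L/k}\form{u^{-1}}=\tr_{L/k}\form u$.
\end{proof}

\section{Generation: rational points suffice}\label{sec:generation}

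Let $P\subset\pfr(k)$ be the subgroup generated by the $e(a)$ for
$a\in k^\times$.

\begin{theorem}\label{thm:generation}
We have $\pfr(k)=P$.
\end{theorem}

We show in turn that $P$ contains the total classes of
Lemma~\ref{lem:leading}, the local classes on the line, the local classes
with curvilinear support, and finally all local classes.

\subsection{Total classes and the line}

\begin{lemma}\label{lem:total}
If $f$ is as in Lemma~\ref{lem:leading}, then $[f]\in P$.
\end{lemma}

\begin{proof}
We may take $f_i=a_ix_i^{m_i}$, and we induct on $\sum m_i$. If every $m_i$
is $1$, apply (F2). If $m_i\ge2$, replace $f_i$ by
$a_ix_i^{m_i-1}(x_i-1)$, which has the same leading term. The new system
has two zeros, both rational. By (F2) and a translation, their classes are
those of the monomial systems with $i$-th entry $-a_ix_i^{m_i-1}$ and
$a_ix_i$, the other entries being unchanged. Both lie in $P$ by induction.
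\end{proof}

\begin{lemma}\label{lem:line}
Every local class $[f]_p$ of level one lies in $P$.
\end{lemma}

\begin{proof}
Induct on the degree of the irreducible polynomial $\pi$ defining $p$.
Write $f=\pi^mg$ with $\pi\nmid g$. By (F2) we may replace $g$ by its
remainder modulo $\pi$, so that $\deg g<\deg\pi$. Then
\[
[f]_p=[f]-\sum_{q\in V(g)}[f]_q .
\]
The first term lies in $P$ by Lemma~\ref{lem:total}. The sum is empty if
$\deg\pi=1$, and otherwise its terms lie in $P$ by induction.
\end{proof}

\subsection{Curvilinear points}
Call an isolated zero $p$ of $f\in k[x]^n$ \emph{curvilinear} if the
Jacobian matrix of $f$ has rank at least $n-1$ at $p$.

\begin{lemma}\label{lem:curvilinear}
If $p$ is a curvilinear zero of $f$, then $[f]_p\in P$.
\end{lemma}

\begin{proof}
We first recall why $A=\OO_{\A^n,p}/(f)$ is generated by one element
$\theta$. Suppose that $k$ is infinite. Each local factor of
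$A\otimes\bar k$ has tangent space of dimension at most one, so it is
isomorphic to some $\bar k[y]/(y-a)^m$. Choosing different $a$ for
different factors shows that $A\otimes\bar k$ has one generator. Thus
$1\wedge\theta\wedge\dots\wedge\theta^{\dim_kA-1}$ is a nonzero polynomial
in the coordinates of $\theta$, and it is nonzero at some $\theta\in A$.

For finite $k$, which Theorem~\ref{thm:main} does not require, argue as in
\cite[Ch.~III, \S6]{Serre}. The residue field is separable, so the rank
condition makes the maximal ideal $\m$ of $A$ principal, say
$\m=(\epsilon)$. Let $\alpha\in A$ lift a primitive element of $A/\m$ with
minimal polynomial $\pi$. Then $\pi'(\alpha)$ is a unit and
$\pi(\alpha+\epsilon)\equiv\pi(\alpha)+\pi'(\alpha)\epsilon\bmod\m^2$. So
for $\theta=\alpha$ or $\theta=\alpha+\epsilon$ the element $\pi(\theta)$
generates $\m$, and then $A=k[\theta]$.

Now stabilize once. The embedding of $\Spec A$ in $\A^{n+1}$ is given by a
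list $(a_1,\dots,a_n,0)$ of generators of $A$. Lemma~\ref{lem:shear} lets
us add to any entry a polynomial in the others, so we can pass through the
lists
\[
(a_1,\dots,a_n,0),\quad(a_1,\dots,a_n,\theta),\quad
(\theta,0,\dots,0,\theta),\quad(\theta,0,\dots,0,0).
\]
The last embedding has ideal $(\mu(x_1),x_2,\dots,x_{n+1})$, where $\mu$ is
the minimal polynomial of $\theta$. By (F3), $[f]_p$ is a local class of
$(u\mu(x_1),x_2,\dots,x_{n+1})$, and by (F2) we may take $u\in k[x_1]$.
This is the stabilization of a local class of level one, so
Lemma~\ref{lem:line} applies.
\end{proof}

\subsection{Smoothness from infinity}\label{sec:infinity}
If $J\subset k[x]$ is an ideal of finite codimension, then for all large
$M$ the polynomials of degree $<M$ map onto $k[x]/J$. Consequently:
\begin{equation}\label{eq:top}
\begin{gathered}
\text{for all large $M$, every residue class modulo $J$ contains}\\
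\text{a polynomial with any prescribed top form of degree $M$.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:generation}]
By (F1) and Lemma~\ref{lem:line}, it is enough to treat a local class
$[f]_p$ of level $n\ge2$. Let $I\subset k[x]$ be the ideal of its support.
By \eqref{eq:top}, for a large $M\ge2$ that is invertible in $k$, we can
choose
\[
g_i\equiv f_i\bmod I^2\quad\text{with top form }x_i^M-x_n^M
\qquad(1\le i<n).
\]
The Jacobian minor $D=\det(\partial g_i/\partial x_j)_{i,j<n}$ has top form
$M^{n-1}(x_1\cdots x_{n-1})^{M-1}$. The top forms of $g_1,\dots,g_{n-1},D$
have no common zero over $\bar k$ except the origin: the last one forces
some $x_i$ to vanish, and the others force $x_1^M=\dots=x_n^M$. So
\[
S=V(g_1,\dots,g_{n-1},D)\subset\A^n
\]
is closed in $\PP^n$. Being both affine and projective, it is finite.

By the Chinese remainder theorem and \eqref{eq:top}, for large $N$ we can
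choose
\[
g_n\equiv f_n\bmod I^2\quad\text{with top form }x_n^N,\qquad
g_n(q)\ne0\ \text{ for all }q\in S\smallsetminus\{p\}.
\]
The system $g=(g_1,\dots,g_n)$ has leading terms
$x_1^M,\dots,x_{n-1}^M,x_n^N$. So $V(g)$ is finite and $[g]\in P$, by
Lemmas~\ref{lem:leading} and~\ref{lem:total}. A zero $q\ne p$ of $g$ lies
outside $S$, so $D(q)\ne0$ and $q$ is curvilinear. By (F1) and
Lemma~\ref{lem:curvilinear},
\[
[f]_p=[g]_p=[g]-\sum_{q\in V(g)\smallsetminus\{p\}}[g]_q\ \in\ P.\qedhere
\]
\end{proof}

\section{Relations: one quadratic and two cubics}\label{sec:relations}

It remains to check that the classes $e(a)$ obey the relations of
$\GW(k)$.

\begin{inputt}[Witt's presentation {\cite[Thm.~4.7]{EKM}}]\label{inp:witt}
The group $\GW(k)$ is generated by the $\form a$ for $a\in k^\times$, and
the following is a complete set of relations:
\begin{enumerate}
\item[\textup{(a)}] $\form a+\form{-a}=\form1+\form{-1}$;
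\item[\textup{(b)}] $\form{ca^2}=\form c$;
\item[\textup{(c)}] $\form a+\form b=\form c+\form{abc}$ whenever
$c=a+b\ne0$.
\end{enumerate}
\end{inputt}

\begin{proposition}\label{prop:relations}
There is a group homomorphism $s\colon\GW(k)\to\pfr(k)$ with
$s\form a=e(a)$.
\end{proposition}

\begin{proof}
If $f=(x-r)^mg$ with $r\in k$, $m\ge1$ and $g(r)\ne0$, then
$[f]_r=[g(r)x^m]$ by (F2) and a translation. In particular, a simple
rational root contributes $e(f'(r))$. We apply Lemma~\ref{lem:leading} to
three polynomials, with $a,b,c\in k^\times$.

(a) The polynomial $cx(x-a)$ gives
\[
[cx^2]=e(-ca)+e(ca).
\]
Taking $c=1$ shows that $e(a)+e(-a)$ equals $h:=[x^2]$ for every $a$, which
is (a). Taking $a=1$ then shows that $[cx^2]=h$ for every $c$.

(b) The polynomial $cx^2(x-a)$ gives
\[
[cx^3]=[-cax^2]+e(ca^2)=h+e(ca^2).
\]
The left side does not involve $a$. So $e(ca^2)=e(c)$ and $[cx^3]=h+e(c)$.

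(c) If $c=a+b$, the polynomial $cx(x-a)(x+b)$ has the three distinct roots
$0$, $a$ and $-b$. It gives
\[
h+e(c)=[cx^3]=e(-abc)+e(ac^2)+e(bc^2).
\]
Substitute $h=e(abc)+e(-abc)$ and apply (b) to obtain
$e(abc)+e(c)=e(a)+e(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:framed}]
Proposition~\ref{prop:w} gives $w(e(a))=\form a$, so
$w\circ s=\mathrm{id}$. By Theorem~\ref{thm:generation}, $s$ is onto. Hence
$s$ and $w$ are inverse isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify $\pi_0(\sph_k)(k)$ with $\pfr(k)$ by Input~\ref{inp:rec}. Then
$e(1)=1$, and $e(a)e(b)=[ax_1,bx_2]=e(ab)$ by (F2). So $s$ and $w=s^{-1}$
are ring isomorphisms. By Proposition~\ref{prop:w}, any framed point with
support $\Spec L$ and framing determinant $u$ has degree $d(L,u)$, so its
class is $s(d(L,u))$. Thus $\PT$ is well defined and $\PT=s\circ d$. Since
$d$ is a surjective ring homomorphism, so is $\PT$, and the two maps have
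the same kernel. Finally $w\circ\PT=d$, so the induced isomorphism to
$\GW(k)$ is $w$.
\end{proof}

\section{Complements}\label{sec:complements}

\subsection{A quadratic point}
Lemma~\ref{lem:line} computes classes as well. Over $\Q$, the polynomial
$(x+2)(x^2-2)$ has derivative $4(1+\sqrt2)$ at $\sqrt2$ and derivative $2$
at $-2$. Therefore
\[
\PT\big(\Q(\sqrt2),4(1+\sqrt2)\big)=[x^3]-e(2)=h+e(1)-e(2)=e(1)+e(-2).
\]
By relation (c) this equals $e(2)+e(-1)$, the value obtained from a pencil
of quadratics in \cite[Ex.~6.6]{Ormsby}.

\subsection{The extra zeros need not be reduced}
Take $f=(x^2,y^2)$ at the origin of $\A^2_\Q$. In \S\ref{sec:infinity} we
may choose
\[
g=(x^4-y^4+x^2,\ y^4+y^2).
\]
The scheme $V(g)$ has length $16$. It consists of the origin, of length
$4$; the \'etale scheme $V(x^4+x^2-1,\,y^2+1)$, of length $8$; and the
non-reduced point $V(x^2+1,\,y^2)$, of length $4$. This last point would
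have to be moved again to reach \'etale position. Since it is curvilinear,
Lemma~\ref{lem:curvilinear} applies to it as it stands.

\end{document}
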